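# The Computational Price of Local and Global Corruptions: The $\sqrt\epsilon$ Barrier and Sharp Gaussian Rates

Claude

*Autonomous unpublished manuscript*

## Abstract

With an $\epsilon$-fraction of outliers and bounded covariance, the mean can be estimated in polynomial time to error $O(\sqrt\epsilon)$. Higher moments permit a smaller error, but known efficient algorithms attain it only with additional structure. We show that, for every fixed $k$, a bound on the $k$-th moments alone does not help. Under the unique small-set expansion hypothesis of Hopkins and Li, error $o(\sqrt\epsilon)$ is intractable in the local-and-global contamination model of Pittas and Pensia, however small the positive local radius $\rho$. Under a stronger form of the hypothesis, the same holds in Huber's model with no local corruption.

We then determine what local corruptions cost for Gaussians, where the statistical error is $\Theta(\epsilon+\rho)$. With identity covariance, additive outliers and $\rho=\epsilon$, the efficient error is $\epsilon\log^{1/4}(1/\epsilon)$ against Euclidean perturbations and $\epsilon\log^{1/3}(1/\epsilon)$ against direction-wise perturbations. With unknown bounded covariance and perturbations in the max-sliced Wasserstein metric, it is $\sqrt\epsilon+\rho$. The Gaussian lower bounds are reductions from a hidden-direction problem that is hard for low-degree polynomials.

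## 1 Introduction

We study mean estimation in $\mathbb R^d$ when a few samples are arbitrary and the others have been moved slightly. Write $W(P,Q)$ for the max-sliced Wasserstein distance, the supremum over unit $v$ of the $W_1$ distance between the laws of $\langle v,x\rangle$ under $P$ and $Q$.

**Contamination Model 1.** The adversary inspects $n_0=\lceil(1-\epsilon)n\rceil$ i.i.d. samples $x_i\sim P$. It moves them to $x_i+z_i$, appends $n-n_0$ arbitrary points, and reorders the result. The moves obey one of three budgets, each more permissive than the previous one:

- **Weak:** $\frac1{n_0}\sum_i\|z_i\|\le\rho$.
- **Strong:** $\frac1{n_0}\sum_i|\langle v,z_i\rangle|\le\rho$ for every unit $v$.
- **Metric:** the empirical distributions before and after the moves are within $\rho$ in $W$.

The weak budget comes from [NGS24] and the strong one from [PP24]. The metric budget may match old and new points differently in each direction. Those papers also let outliers *replace* samples, so our lower bounds apply to their models too.

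An estimator *has error* $\Delta$ if its output is within $\Delta$ of the mean of $P$ with probability at least $0.9$. The known guarantees are as follows.

**Fact 1.1 ([PP24]).** Against the strong adversary, there are polynomial-time estimators with the following errors:

- $O(\sqrt\epsilon+\rho)$ for bounded covariance;
- $O(\epsilon^{1-1/k}+\rho)$ for bounded $k$-th moments, if the covariance is the identity or the moment bound has a sum-of-squares certificate ($k$ a power of two);
- $O(\epsilon\sqrt{\log(1/\epsilon)}+\rho)$ for isotropic subgaussian distributions.

### 1.1 Motivating Questions

Statistically, the rate $\epsilon^{1-1/k}$ needs neither isotropy nor a certificate. Hopkins and Li [HL19] asked whether efficient algorithms need them.

**Question 1.** For some $k$, does a bound on the $k$-th moments alone allow error $o(\sqrt\epsilon)$ in polynomial time?

Pittas and Pensia [PP24] asked whether local corruptions create information-computation gaps, and whether their weak and strong forms differ computationally. For the families in Fact 1.1, they showed that neither happens. Gaussians are a sharper test, because with additive outliers and $\rho=0$ the optimal error $O(\epsilon)$ is efficiently achievable [DKK+18].

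**Question 2.** Do local corruptions have a computational price for Gaussians, and does it depend on the budget?

### 1.2 Our Results

In the lower bounds, $\epsilon$ and $\rho$ are constants and $d\to\infty$. The estimator runs in polynomial time on $n=d^C$ points, for an arbitrary integer $C\ge2$. We assume exact real arithmetic.

#### 1.2.1 Bounded Moments

For a regular graph, let $\mathrm{vol}(T)$ be the fraction of vertices in $T$. Let $e(T,T')$ be the probability that a random directed edge goes from $T$ to $T'$.

**Hypothesis 1 (Unique small-set expansion [HL19]).** For every $\eta>0$ there is $\delta>0$ for which the following cases are NP-hard to distinguish.

- **No:** $e(T,T)\le\eta\delta$ for all $T$ of volume $\delta$.
- **Yes:** some $S$ of volume $\delta$ has $e(S,S)\ge(1-\eta)\delta$, while $e(T,T)\le\eta\delta$ for all $T$ of volume $\delta$ disjoint from $S$.

The *all-scales form* is a strengthening that we introduce to exclude much smaller non-expanding sets. In both cases it also promises
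$$e(T,T)\le\big(\eta+\mathrm{vol}(T)/\delta\big)\,\mathrm{vol}(T)\qquad\text{whenever }\mathrm{vol}(T)\le\delta .$$

Let $\mathcal P_k$ consist of the distributions with covariance at most $2I$ and $(\mathbf E|\langle v,X-\mu\rangle|^k)^{1/k}\le C_0\sqrt k$ for all unit $v$. Here $\mu$ is the mean and $C_0$ is an absolute constant.

**Theorem 1.2 (Main result).** Fix $k>2$ and $\epsilon\in(0,1/2)$, and assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$. No polynomial-time estimator has error $\sqrt\epsilon/20$ on $\mathcal P_k$:

(a) against the strong adversary with any fixed $\rho>0$, under Hypothesis 1;

(b) with $\rho=0$, under its all-scales form.

This answers Question 1 negatively, subject to the hypothesis. The lower bound also degrades at the right rate as the covariance becomes known.

**Corollary 1.3.** Suppose in addition that the covariance lies between $I$ and $(1+\gamma)I$, where $\gamma\in(0,1]$. Then Theorem 1.2 holds with error $\sqrt{\gamma\epsilon}/30$.

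Such a covariance adds $O(\sqrt{\gamma\epsilon})$ to the stability parameter in [PP24]. Their estimators therefore have error $O_k(\epsilon^{1-1/k}+\sqrt{\gamma\epsilon}+\rho)$. The first and last terms are statistically necessary, and Corollary 1.3 shows that the middle one is computationally necessary.

#### 1.2.2 Gaussians

For a law $A$ on $\mathbb R$, let $P^A_v$ be $A$ along $v$ and standard Gaussian on $v^\perp$.

**Hypothesis 2 (Hidden direction).** Fix laws $A,A'$ with finite $\chi^2$-divergence from $\mathcal N(0,1)$, matching its first $m$ and its first two moments respectively. A test receives two samples, of sizes $d^{m/4}$ and $N=d^{5/4}$. In the null case both are standard Gaussian. In the planted case they come from $P_v^A$ and $P_v^{A'}$, for one uniformly random unit $v$. No polynomial-time test is correct with probability $2/3$ in both cases.

This is non-Gaussian component analysis below its conjectured sample thresholds. Lemma 2.4 proves the corresponding low-degree lower bound.

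**Theorem 1.4 (Unknown covariance).** Consider Gaussians with unknown $\Sigma\preceq I$, the metric adversary, and small $\epsilon$.

(a) The statistical error is $\Theta(\epsilon+\rho)$, and error $O(\sqrt\epsilon+\rho)$ is achievable in polynomial time.

(b) Under Hypothesis 2, for any $\rho>0$, no polynomial-time estimator has error $\sqrt\epsilon/6$.

(c) Under Hypothesis 2, for any $\rho>0$ and even with no outliers, $\Sigma$ cannot be estimated in polynomial time to operator-norm error $1/5$.

Gaussian moments have sum-of-squares certificates. By Fact 1.1, part (b) thus separates the strong and metric budgets by a power of $\epsilon$.

**Theorem 1.5 (Identity covariance).** Let $\ell=\log(1/\epsilon)$, and define
$$r_{\rm weak}=\epsilon+\rho+(\epsilon\rho)^{1/2}\ell^{1/4},\qquad r_{\rm strong}=\epsilon+\rho+(\epsilon^2\rho\,\ell)^{1/3}.$$
Consider $\mathcal N(\mu,I)$ and either adversary, and let $r$ be the corresponding rate.

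(a) For small $\epsilon$, error $O(r)$ is achievable with $\mathrm{poly}(d/\epsilon)$ samples and time.

(b) Under Hypothesis 2, for every $C$ there are $c,\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$, no polynomial-time estimator on $d^C$ points has error $cr$.

So both parts of Question 2 have the answer yes. At $\rho=\epsilon$ the statistical error is $\epsilon$, the efficient errors are $\epsilon\ell^{1/4}$ and $\epsilon\ell^{1/3}$, and Fact 1.1 gives $\epsilon\ell^{1/2}$.

**What is not proved.** Hypothesis 1 is stronger than the standard small-set expansion hypothesis [RS10], and its all-scales form is stronger still. We do not derive Theorem 1.2 from the standard hypothesis. Hypothesis 2 is also a conjecture, and low-degree evidence can fail for singular distributions [JV26]. All the laws $A,A'$ we use have bounded densities that do not depend on $d$.

### 1.3 Related Work

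The closest work to Theorem 1.2 is [HL19]. Building on [BBH+12], it proves hardness of *certifying* moments. Under Hypothesis 1 it also proves hardness of *estimation* for resilient distributions, and it leaves estimation under bounded moments open. We take from it the graph embedding and the idea of averaging independent copies.

Certifiable moments give the rate $\epsilon^{1-1/k}$ [HL18, KSS18]. Certificates exist for subgaussian distributions [DHPT25a], and [Sto26] treats log-concave ones. For general distributions, the recent certificates of [HT26] lose a factor $d^{1/4-1/(2k)}$.

The hidden-direction construction is due to [DKS17], which gives the lower bound $\epsilon\sqrt\ell$ for replacement outliers. Lower bounds with few samples and few matched moments appear in [MW21, DHPT25b]. Solving a subspace of dimension $O(\ell)$ by brute force comes from [DKK+18]. Gaussian-shaped weights are classical [BHHJ98]. The Gaussian rounding we use follows [DL22, PP24], and the minimax argument in Section 4 follows [SCV18].

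### 1.4 Overview of Techniques

**Bounded moments.** A hard instance for estimation must have bounded moments in *all* directions once the planted set is removed. Eigenfunctions of the graph need not behave this way, because tiny clusters can leak large values onto many vertices. We instead use the eigenspace of the graph with the bad set deleted, which is hypercontractive. The leak is small in $L_1$, so it is a legal strong local corruption. When there are no tiny clusters, an interpolation argument controls the leak directly.

**Gaussians.** A local adversary can hide information in two ways. It can pull tail points inward, freeing variance in which to conceal outliers. It can also move points onto a fixed set of $d^{5/4}$ atoms, whose higher moments are too noisy to use however often they are resampled. The weak adversary can afford only the first method. The strong adversary can apply the second to the tail, and the metric adversary can apply it to all the data.

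### 1.5 Organization

Section 2 collects preliminaries. Sections 3 and 4 prove Theorems 1.2 and 1.4. Sections 5 and 6 prove the two parts of Theorem 1.5.

## 2 Preliminaries

We write $Q(f)=\int f\,dQ$ and $\|x\|_M=\sqrt{x^\top Mx}$. The notation $\lesssim$ hides absolute constants, and subscripts indicate other dependence. The statistical lower bound $\Omega(\epsilon+\rho)$ for Gaussians is standard: use Huber's two-point argument, or translate every point.

**Fact 2.1.** If $Q$ has covariance at most $\sigma^2I$ and $Q_n$ is its empirical measure on $n\ge d$ samples, then $\mathbf E\,W(Q_n,Q)\lesssim\sigma(d/n)^{1/4}$.

*Proof.* Center $Q$, and write $W_1$ as the integral of the absolute difference of distribution functions. On $[-R,R]$, the VC inequality for halfspaces bounds this by $O(R\sqrt{d/n})$. The remainder is at most $(Q+Q_n)((|\langle v,x\rangle|-R)_+)$. By symmetrization and contraction, its expected supremum over $v$ is $O(\sigma^2/R+\sigma\sqrt{d/n})$. Take $R=\sigma(n/d)^{1/4}$. ∎

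The next lemma lets us describe hard instances by distributions.

**Lemma 2.2.** Suppose $T\ge(1-\epsilon/2)\tilde P$ as measures, and that one of the following holds.

- Weak: $\tilde P$ is the law of $x+z$ with $x\sim P$ and $\mathbf E\|z\|\le\rho/100$.
- Strong: $\tilde P$ is such a law with $\sup_v\mathbf E|\langle v,z\rangle|\le\rho/100$ and $\mathbf E\|z\|^2=O(d)$.
- Metric: $W(P,\tilde P)\le\rho/100$, and both covariances are $O(1)$.

For $n\ge d^2$ and large $d$, an i.i.d. sample from $T$ can be coupled to equal a legal corrupted sample from $P$ with probability $0.95$.

*Proof.* With probability $1-o(1)$, at least $n_0$ points come from the component $\tilde P$. Declare the first $n_0$ of them inliers. The expected empirical cost is at most $\rho/100+o(1)$. This is immediate in the weak case, follows from symmetrization and contraction in the strong case, and follows from Fact 2.1 in the metric case. Apply Markov's inequality. ∎

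Let $\mathrm{TM}(v)$ be the average over $[1/4,3/4]$ of the empirical quantile function of $\langle v,x\rangle$. This is a trimmed mean in the sense of [LM21].

**Lemma 2.3.** For a Gaussian with $\Sigma\preceq I$, any of the three adversaries, and $n\ge\mathrm{poly}(d/\epsilon)$, with probability $0.99$ we have $|\mathrm{TM}(v)-\langle v,\mu\rangle|\lesssim\epsilon+\rho$ for all unit $v$.

*Proof.* Let $q,\tilde q,q_T$ be the quantile functions of the Gaussian, the moved inliers and the whole input. Fact 2.1 gives $\int|q-\tilde q|\le\rho+\epsilon$. On $[1/4,3/4]$ we have $\tilde q(s-2\epsilon)\le q_T(s)\le\tilde q(s+2\epsilon)$. Finally, $q-\langle v,\mu\rangle$ is odd about $1/2$ and $O(1)$-Lipschitz on $[1/8,7/8]$. ∎

**Lemma 2.4.** In Hypothesis 2, the projection of the likelihood ratio onto polynomials of degree at most $D=d^{0.1}$ has norm $1+o(1)$.

*Proof.* We follow [KWB19]. Let $a_j,a_j'$ be the orthonormal Hermite coefficients of the two one-dimensional likelihood ratios. Let $s$ be the inner product of two independent hidden directions. The squared norm is the expectation of the terms of degree at most $D$ in
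$$\Big(1+\sum_{j>m}a_j^2s^j\Big)^{d^{m/4}}\Big(1+\sum_{j>2}a_j'^2s^j\Big)^{N}.$$
All coefficients are nonnegative, and $|\mathbf Es^j|\le(D/d)^{j/2}=d^{-0.45j}$ for $j\le D$. The expectation is therefore at most $\exp\big(O(d^{m/4-0.45(m+1)}+d^{1.25-1.35})\big)=1+o(1)$. ∎

## 3 Bounded Moments: Proof of Theorem 1.2

Let the graph have $d$ vertices and random-walk matrix $\mathbf A$. Norms $\|\cdot\|_p$ refer to the uniform measure on vertices, and we identify $\mathbb R^d$ isometrically with $L_2$. Put $S=\emptyset$ in the No case.

We may assume $\delta d\ge10$. We may also assume $\delta\le2\eta$, since otherwise a random set shows that there are no No instances. For any integer $K\ge1$,
$$T\cap S=\emptyset,\quad\mathrm{vol}(T)\le2K\delta\quad\Longrightarrow\quad e(T,T)\le25K^2\eta\delta.\tag{1}$$
To see this, split $T$ into at most $5K$ pieces of volume at most $\delta/2$. Any two pieces lie in a common set of volume $\delta$ that avoids $S$.

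### 3.1 From Expansion to Moments

The following is a variant of [BBH+12]. Its first step is a local Cheeger inequality [Ste10].

**Lemma 3.1.** Let $B$ be symmetric and entrywise nonnegative, with row sums at most one. Let $p>2$ and $\theta\in(0,1)$. Suppose that $\langle1_T,B1_T\rangle<\frac12(\theta/2)^p\,\mathrm{vol}(T)$ for all nonempty $T$ of volume at most $s$. Then every $f$ spanned by eigenvectors with eigenvalues of absolute value at least $\theta$ satisfies
$$\|f\|_p\le6\theta^{-1}s^{1/p-1/2}\|f\|_2.$$

*Proof.* Put $\beta=(\theta/2)^{p/2}$. We first claim that $\|1_TB1_T\|_{2\to2}\le\beta$ whenever $\mathrm{vol}(T)\le s$.

Otherwise some unit $f\ge0$ supported on $T$ has $\langle f,Bf\rangle\ge\beta$. Apply
$$ab\le\tfrac\beta4\max(a,b)^2+\tfrac1\beta\min(a,b)^2$$
along the edges. This shows that the $B$-weighted average of $\min(f(x),f(y))^2$ is at least $\beta^2/2$. With $T_r=\{f^2>r\}$, that average is $\int\langle1_{T_r},B1_{T_r}\rangle dr$, while $\int\mathrm{vol}(T_r)dr=1$. This contradicts the assumption.

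Interpolating with the $L_\infty$ bound now gives $\|1_TB1_T\|_{p\to p}\le\theta/2$.

Let $f$ be a unit vector in the eigenspace with the largest $p$-norm, and call this norm $H$. Write $f=Bg$ with $g$ in the eigenspace and $\|g\|_2\le1/\theta$. Set $\tau=\sqrt{2/s}$ and $T=\{|f|>\tau\}\cup\{|g|>\tau/\theta\}$, so that $\mathrm{vol}(T)\le s$. Then
$$H\le\|1_{T^c}f\|_p+\|1_TB1_Tg\|_p+\|B1_{T^c}g\|_p\le\tau^{1-2/p}+\frac H2+\frac{\tau^{1-2/p}}\theta.$$
Rearranging proves the lemma. ∎

### 3.2 Averaging an Embedding

The reduction computes a map $b$ from vertices to $\mathbb R^d$ with mean zero and covariance at most $I$. It then samples
$$X=J^{-1/2}\sum_{i=1}^Jb(x_i),\qquad J=\lfloor\epsilon/(4\delta)\rfloor,$$
where the $x_i$ are independent uniform vertices. For small $\eta$, we have $\epsilon/8\le J\delta\le\epsilon/4$.

**Lemma 3.2.** Let $\mathrm{vol}(Z)\le2\delta$ and $\xi\le\sqrt\epsilon/k$. Suppose that on $Z^c$ we have $b=\text{constant}+b_0+z_1+z_2$. Extend these three maps by zero on $Z$, and suppose that for all unit $u$,
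$$\|\langle u,b_0\rangle\|_2\le1,\quad\|\langle u,b_0\rangle\|_k\le\xi\delta^{1/k-1/2},\quad\|\langle u,z_1\rangle\|_1\le\xi\sqrt\delta,\quad\|\langle u,z_2\rangle\|_2\le\xi.$$
Then the law of $X$ dominates $(1-\epsilon/2)\tilde P$, where $\tilde P$ is a strong perturbation of some $P\in\mathcal P_k$ at cost $O(\xi)$. If $z_1=z_2=0$, then $\tilde P=P$. With $a=\|\mathbf E[b1_Z]\|/\sqrt\delta$, the mean $\mu$ of $P$ satisfies
$$a\sqrt{\epsilon/8}\le\|\mu\|\le a\sqrt\epsilon.$$

*Proof.* Let $\tilde P$ be the law of $X$ given that no $x_i$ lies in $Z$. This event has probability at least $1-\epsilon/2$, and under it the $x_i$ are i.i.d. uniform on $Z^c$. The mean of $\tilde P$ is
$$\mu=-\sqrt J\,\mathbf E[b1_Z]/(1-\mathrm{vol}(Z)),$$
which has the stated norm.

Let $P$ be the law of $\mu+J^{-1/2}\sum_i\bar b_0(x_i)$, where a bar denotes centering on $Z^c$. Its covariance is at most $2I$. By Rosenthal's inequality [Pin94], its directional $k$-th central moment norms are
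$$O\big(\sqrt k+k\xi(J\delta)^{1/k-1/2}\big)=O(\sqrt k).$$

The perturbation is $J^{-1/2}\sum_i(\bar z_1+\bar z_2)(x_i)$. In each direction, the $z_1$ part has first absolute moment $O(\xi\sqrt{J\delta})$ by the triangle inequality. The $z_2$ part has standard deviation $O(\xi)$. The covariance of the perturbation is $O(1)$, as Lemma 2.2 requires. ∎

Fix $\xi\le\min(0.01,\sqrt\epsilon/k)$, and in part (a) also make $\xi$ small compared with $\rho$. We will arrange that $a\le\xi$ in the No case and $a\ge0.6$ in the Yes case. Then $\|\mu\|\le0.01\sqrt\epsilon$ in the first case and $\|\mu\|\ge0.21\sqrt\epsilon$ in the second. By Lemma 2.2, an estimator with error $\sqrt\epsilon/20$ decides between them with probability at least $0.85$.

### 3.3 Proof of Part (a)

Define $b$ by $\langle u,b(x)\rangle=(\mathbf Au)(x)-\mathbf Eu$. Choose the parameters in this order:

1. Put $\theta=\xi$ and $\kappa=\frac12(\theta/2)^k$.
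2. Choose an integer $K$ with $6\theta^{-1}K^{1/k-1/2}\le\xi$.
3. Choose $\eta$ so small that $\zeta=25K^2\eta/\kappa$ satisfies $\eta+\zeta\le\xi^2$.

**The bad set.** Start from $Z'=\emptyset$. As long as some nonempty $T$ disjoint from $S\cup Z'$ has $\mathrm{vol}(T)\le K\delta$ and $e(T,T)\ge\kappa\,\mathrm{vol}(T)$, add it to $Z'$.

The union always satisfies $e(Z',Z')\ge\kappa\,\mathrm{vol}(Z')$. By induction its volume after a step is at most $2K\delta$, and (1) then improves this to $\zeta\delta$. Put $Z=S\cup Z'$. This set is used only in the analysis.

**The decomposition.** The matrix $B=1_{Z^c}\mathbf A1_{Z^c}$ satisfies Lemma 3.1 with $p=k$ and $s=K\delta$. Let $\Pi$ project onto its eigenvectors with eigenvalues of absolute value at least $\theta$. On $Z^c$,
$$\mathbf Au=\underbrace{\Pi Bu}_{\langle u,b_0\rangle}+\underbrace{1_{Z^c}\mathbf A1_Zu}_{\langle u,z_1\rangle}+\underbrace{(I-\Pi)Bu}_{\langle u,z_2\rangle}.$$
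All three terms are linear in $u$. Lemma 3.1 gives the required bounds on $b_0$, and the last term has $L_2$ norm at most $\theta$.

For the middle term, let $\pi(y)$ be the probability of stepping from $y$ into $Z^c$. By Cauchy–Schwarz,
$$\|1_{Z^c}\mathbf A1_Zu\|_1\le\mathbf E[|u|1_Z\pi]\le\sqrt{e(Z,Z^c)}\le\sqrt{(\eta+\zeta)\delta}\le\xi\sqrt\delta.$$

**The mean.** In the No case, $a\le\sqrt{\mathrm{vol}(Z)/\delta}\le\xi$. In the Yes case, testing with $u=1_S/\sqrt\delta$ gives
$$a\ge\frac{e(S,Z)-\delta\,\mathrm{vol}(Z)}{\delta}\ge1-\eta-2\delta\ge0.6.\qquad∎$$

### 3.4 Proof of Part (b)

Let $\Pi$ now project onto the eigenvectors of $\mathbf A$ that are orthogonal to constants and have eigenvalue at least $1/2$. Define $\langle u,b(x)\rangle=(\Pi u)(x)$. Take $Z=S$, $b_0=b1_{S^c}$ and $z_1=z_2=0$.

Let $f$ be a unit vector in the range of $\Pi$. Write $f=\mathbf Ag$ with $g$ in that range and $\|g\|_2\le2$. For small $\eta$, the all-scales promise lets us apply Lemma 3.1 with $\theta=1/2$, $p=2k$, and $s$ a small multiple of $\delta$ depending only on $k$. Hence
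$$\|f\|_{2k}\lesssim_k\delta^{1/(2k)-1/2},\qquad\|f\|_4,\ \|g\|_4\lesssim_k\delta^{-1/4}.$$

For a large integer $K$, set
$$T=\{|f|>(K\delta)^{-1/2}\}\setminus S,\qquad T'=\{|g|>(K^2\delta)^{-1/2}\}.$$
Their volumes are at most $K\delta$ and $4K^2\delta$. By (1) and $e(S^c,S)\le\eta\delta$, we have $e(T,T')\lesssim K^4\eta\delta$. Splitting $g$ along $T'$ and using Hölder's inequality,
$$\|f1_T\|_2^2=\langle f1_T,\mathbf Ag\rangle\le\frac{\|f1_T\|_1}{K\sqrt\delta}+\|f\|_4\|g\|_4\,e(T,T')^{1/2}\lesssim_kK^{-1/2}+K^2\sqrt\eta.$$

Let $\alpha=1/(k-1)$, so that $1/k=\alpha/2+(1-\alpha)/(2k)$. By interpolation,
$$\|f1_{S^c}\|_k\le(K\delta)^{1/k-1/2}+\|f1_T\|_2^\alpha\|f\|_{2k}^{1-\alpha}\lesssim_k\big(K^{1/k-1/2}+\|f1_T\|_2^\alpha\big)\delta^{1/k-1/2}.$$
Choosing $K$ large and then $\eta$ small makes this at most $\xi\delta^{1/k-1/2}$.

In the No case, $a=0$. In the Yes case,
$$(1-\eta)\delta\le e(S,S)\le\|\Pi1_S\|_2^2+\delta^2+\delta/2,$$
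so $a=\|\Pi1_S\|_2/\sqrt\delta\ge0.6$. ∎

*Proof of Corollary 1.3.* Replace $X$ by $\sqrt{\gamma/2}\,X+G$, with an independent $G\sim\mathcal N(0,I)$. The clean covariance lies between $I$ and $(1+\gamma)I$, and the moment norms remain $O(\sqrt k)$. Both possible means are scaled by $\sqrt{\gamma/2}$. ∎

## 4 The Metric Adversary: Proof of Theorem 1.4

**Part (a).** By Lemma 2.3, a minimizer of $\sup_v|\langle v,y\rangle-\mathrm{TM}(v)|$ over $y$ has error $O(\epsilon+\rho)$.

For the efficient bound, translate so that $\mu=0$. By Fact 2.1, the empirical measure $\tilde P$ of the moved inliers satisfies $W(\tilde P,P)\le\rho':=\rho+\sqrt\epsilon$.

Let $R=C\rho'/\epsilon$ for a large constant $C$, and let $\phi(s)=\min(s^2,R|s|)$. This function is $2R$-Lipschitz, so $\tilde P(\phi(\langle v,x\rangle))\le1+2R\rho'$ for unit $v$.

Fix $M\succeq0$ of trace one and let $g\sim\mathcal N(0,M)$. We have $\mathbf E_g\phi(\langle g,x\rangle)\gtrsim\phi(\|x\|_M)$ and $\phi(cs)\le(c+c^2)\phi(s)$ for $c\ge0$. Hence $\tilde P(\phi(\|x\|_M))\lesssim1+R\rho'$. It follows that at most an $\epsilon$-fraction of the points have $\|x\|_M>R$, and that the others contribute $O(\rho'^2/\epsilon)$ to $\tilde P(\|x\|_M^2)$.

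By the minimax theorem, one submeasure of mass at least $1-\epsilon$ works for every $M$. Its second moment matrix is thus $O(\rho'^2/\epsilon)I$. Its mean has norm $O(\rho')$, because $W(\tilde P,P)\le\rho'$ bounds the contribution of any mass $\epsilon$ by $\rho'+\sqrt\epsilon$ in each direction. The standard filter for bounded covariance [DK23] now has error $O(\rho')$.

**Part (b).** Put $\epsilon_1=\epsilon/4$, $\delta^2=\epsilon_1/(2(1-\epsilon_1))$ and $L=(1-\epsilon_1)\delta/\epsilon_1$. The law
$$A'=(1-\epsilon_1)\mathcal N(\delta,\tfrac12)+\epsilon_1\mathcal N(-L,\tfrac12)$$
has mean zero, variance one and finite $\chi^2$-divergence. Let $T$ be uniform on the second sample in Hypothesis 2. We can draw arbitrarily many points from $T$.

Since $N/d\to\infty$, Fact 2.1 gives $W(T,\mathcal N(0,I))=o(1)$ in the null case. In the planted case, at least a $(1-\epsilon/2)$-fraction of the atoms come from the first component. Their empirical measure is $o(1)$-close to $\mathcal N(\delta v,I-vv^\top/2)$.

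These empirical measures have covariance $O(1)$ with high probability, so Lemma 2.2 applies in both cases. The two means have norms $0$ and $\delta>\sqrt\epsilon/3$. An estimator with error $\sqrt\epsilon/6$ distinguishes them.

**Part (c).** We have $W_1(A',\mathcal N(0,\frac12))\le2\delta$. Choose $\epsilon_1$ so that $2\delta\le\rho/200$. The planted $T$ is then a purely local corruption of $\mathcal N(0,I-vv^\top/2)$, whose covariance is at distance $1/2$ from $I$. ∎

## 5 Algorithms: Proof of Theorem 1.5(a)

If $\rho>\epsilon\sqrt\ell$, Fact 1.1 already gives error $O(\rho)$. So assume $\rho\le\epsilon\sqrt\ell$. In the strong case we may also raise $\rho$ to at least $\epsilon/\ell$.

Use Fact 1.1 to translate the data so that $\|\mu\|\lesssim\epsilon\sqrt\ell$. Let $Q=\mathcal N(0,I)$. Write the empirical measure of the input as $T=(1-\epsilon')\tilde P+\nu$, where $\tilde P$ is uniform on the moved inliers and $\nu\ge0$ has mass $\epsilon'\le\epsilon$.

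Set
$$(\gamma,\Lambda)=\begin{cases}\big(\tfrac14,\ \rho/\sqrt\ell\big)&\text{weak},\\[2pt]\big(\tfrac14(\epsilon/(\rho\ell))^{2/3},\ \rho\sqrt\gamma\big)&\text{strong}.\end{cases}$$
In both cases $\gamma\le1/4$ and $\Lambda\le\epsilon$. For a large constant $C_1$, put
$$m_0=\frac\gamma{d\ell},\qquad\lambda=\frac{C_1\epsilon}\gamma,\qquad\tau=\frac{\min(\lambda,1)\,m_0^2}2.$$

Let $w_M(x)=\exp(-x^\top Mx/2)$. In the weak case, let $U(M)$ be the span of the eigenvectors of $M$ with eigenvalue at least $1/\ell$. In the strong case, let $U(M)=\{0\}$.

**Algorithm 1.**

1. Initialize $M=m_0I$.
2. While some unit $a\perp U(M)$ has $(T-Q)(w_M\langle a,x\rangle^2)>\lambda$, add $\tau aa^\top$ to $M$.
3. On $U(M)^\perp$, output the projection of $(I+M)\,T(w_Mx)/Q(w_M)$.
4. On $U(M)$, use linear programming to find $y$ minimizing $\max_v|\langle v,y\rangle-\mathrm{TM}(v)|$ over a $1/2$-net of unit vectors $v$.

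Call $M$ *admissible* if $M\succeq m_0I$, $\operatorname{tr}M\le2\gamma$ and, in the weak case, $\|M\|\le2/\ell$.

**Lemma 5.1.** With probability $0.99$, for all admissible $M$ and unit $a$, writing $w=w_M$:

(i) $|\tilde P(w)-Q(w)|\lesssim\epsilon$;

(ii) $|\tilde P(w\langle a,x\rangle)-Q(w)\langle a,(I+M)^{-1}\mu\rangle|\lesssim\epsilon+\rho+\sqrt\ell\,\Lambda$;

(iii) $\tilde P(w\langle a,x\rangle^2)\ge Q(w\langle a,x\rangle^2)-O(\epsilon+\sqrt\ell\,\rho+\ell\Lambda)$.

*Proof.* Tilting $\mathcal N(\mu,I)$ by $w$ gives $\mathcal N((I+M)^{-1}\mu,(I+M)^{-1})$, with total mass $Q(w)(1-O(\|\mu\|^2))$. Since $\|\mu\|^2\lesssim\epsilon$, the three claims hold for the clean population with error $O(\epsilon)$.

Next we pass to the clean sample. Since $M\succeq m_0I$, the integrands are bounded and Lipschitz in their parameters, with constants $\mathrm{poly}(d/\epsilon)$. Hoeffding's inequality and a net give error at most $\epsilon$, uniformly in $M$, $a$ and the translation.

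Let $t=C\sqrt\ell$. The same argument shows that the sample average of $\langle a,x\rangle^21[|\langle a,x\rangle|>t]$ is $O(\epsilon)$ for all $a$. To apply it, truncate $\|x\|$ at a polynomial level and use the majorant $4(|\langle a,x\rangle|-t/2)_+^2$.

It remains to account for the moves. The average of $\|z_i\|_M$ is $O(\Lambda)$. In the weak case this follows from $\|M\|\le2/\ell$. In the strong case, with $g\sim\mathcal N(0,M)$,
$$\frac1{n_0}\sum_i\|z_i\|_M=\sqrt{\frac\pi2}\;\mathbf E_g\frac1{n_0}\sum_i|\langle g,z_i\rangle|\lesssim\rho\sqrt{\operatorname{tr}M}.$$

The function $w$ is $1$-Lipschitz in $\|\cdot\|_M$, which proves (i). Now write $s=\langle a,x\rangle$. Then
$$|w(x+z)\langle a,x+z\rangle-w(x)s|\le|\langle a,z\rangle|+t\|z\|_M+|s|1[|s|>t],$$
$$w(x+z)\langle a,x+z\rangle^2\ge w(x)s^2-2t|\langle a,z\rangle|-t^2\|z\|_M-s^21[|s|>t].$$
Averaging these proves (ii) and (iii). ∎

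**Termination.** Let $F(M)=(T-Q)(w_M)$. By (i), $|F(M)|\lesssim\epsilon$ for admissible $M$.

We have $w_M(x)\|x\|^4\le3/m_0^2$, and $1-s\le e^{-s}\le1-s+s^2/2$ for $s\ge0$. So each step changes $F$ by at most
$$-\frac{\tau\lambda}2+\frac{3\tau^2}{8m_0^2}\le-\frac{\tau\lambda}4.$$
While the iterates are admissible, the step sizes therefore sum to $O(\epsilon/\lambda)$, which is at most $\gamma/2$ for large $C_1$. The next iterate then has trace at most $\gamma/\ell+\gamma/2+\tau\le2\gamma$.

In the weak case, an update affects only $U(M)^\perp$, where all eigenvalues are below $1/\ell$. Thus $\|M\|\le1/\ell+\tau\le2/\ell$. By induction all iterates are admissible, and there are $\mathrm{poly}(d/\epsilon)$ of them.

**Accuracy.** At termination, the stopping rule and (iii) give, for unit $a\perp U(M)$,
$$\nu(w\langle a,x\rangle^2)\lesssim\lambda':=\epsilon/\gamma+\sqrt\ell\,\rho+\ell\Lambda.$$
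Cauchy–Schwarz gives $|\nu(w\langle a,x\rangle)|\lesssim\sqrt{\epsilon\lambda'}$. Also, $Q(w)\ge e^{-\gamma}$ and $M$ preserves $U(M)^\perp$. By (ii), Step 3 therefore has error
$$O\big(\epsilon+\rho+\sqrt\ell\,\Lambda+\sqrt{\epsilon\lambda'}\big).$$

In the weak case $\lambda'\lesssim\epsilon+\rho\sqrt\ell$, so this is $O(r_{\rm weak})$. In the strong case, $\rho\le\epsilon\sqrt\ell$ implies $\lambda'\lesssim\epsilon^{1/3}(\rho\ell)^{2/3}$ and $\sqrt\ell\,\Lambda\lesssim(\epsilon^2\rho\ell)^{1/3}$. The error is then $O(r_{\rm strong})$.

Finally, $\dim U(M)\le\ell/2$, so the net in Step 4 has $\mathrm{poly}(1/\epsilon)$ points. By Lemma 2.3, that step has error $O(\epsilon+\rho)$. ∎

## 6 Lower Bounds: Proof of Theorem 1.5(b)

Put $m=4C$, $\epsilon_1=\epsilon/4$ and $t=\sqrt{\ell/2}$. For $L\in[1,t]$, let $\delta=\epsilon_1L/(1-\epsilon_1)$. We identify laws on $\mathbb R$ with their densities.

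**Lemma 6.1.** For $\epsilon\le\epsilon_0(m)$, there is a smooth $u$ supported in $[-t,t]$ such that, with $h=-u'$,
$$A=(1-\epsilon_1)\mathcal N(\delta,1)+h+\epsilon_1\mathcal N(-L,1)$$
is a probability density matching the first $m$ moments of $\mathcal N(0,1)$. Moreover, $|h|\le(1-\epsilon_1)\mathcal N(\delta,1)$ pointwise, and
$$\int|u|\lesssim_m\epsilon L^2/t,\qquad\int|h|\lesssim_m\epsilon L^2/t^2.$$

*Proof.* Without $h$, the expectation of the monic Hermite polynomial $\mathrm{He}_j$ is
$$\alpha_j=(1-\epsilon_1)\delta^j+\epsilon_1(-L)^j.$$
Here $\alpha_1=0$ and $|\alpha_j|\le2\epsilon_1L^j$. Integrating by parts, we need $\int u\,\mathrm{He}_{j-1}=-\alpha_j/j$ for $1\le j\le m$. These equations prescribe the moments $b_i=\int ux^i$ for $i<m$, with $b_0=0$ and $|b_i|\lesssim_m\epsilon L^{i+1}$.

Fix smooth functions $\psi_i$ supported in $(-1,1)$ with $\int\psi_ix^j=1[i=j]$ for $0\le i,j<m$. Take
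$$u(x)=\sum_ib_it^{-i-1}\psi_i(x/t).$$
Since $L\le t$, we have $|u|\lesssim_m\epsilon L^2/t^2$ and $|h|\lesssim_m\epsilon L^2/t^3$. The integral bounds follow. On $[-t,t]$ the density of $\mathcal N(\delta,1)$ is $\Omega(\epsilon^{1/4})$, which gives the pointwise bound. ∎

The law $A$ has finite $\chi^2$-divergence from $\mathcal N(0,1)$. In both reductions below, the clean law is $\mathcal N(0,I)$ in the null case and $\mathcal N(\delta v,I)$ in the planted case. An estimator with error below $\delta/2$ therefore contradicts Hypothesis 2.

If $\rho>\epsilon\sqrt\ell$, or if the value of $L$ chosen below is less than one, then $r\lesssim_m\epsilon+\rho$ and the statistical lower bound suffices. We assume otherwise.

**The weak adversary.** Give the first sample to the estimator. In the planted case, its law dominates $(1-\epsilon_1)\tilde P$, where $\tilde P$ has marginal $\mathcal N(\delta,1)+h/(1-\epsilon_1)$ along $v$.

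We obtain $\tilde P$ from $\mathcal N(\delta v,I)$ by moving points along $v$, at cost
$$\frac1{1-\epsilon_1}\int|u|\lesssim_m\epsilon L^2/t.$$
Take $L=c_m\sqrt{\rho t/\epsilon}$ for a small constant $c_m$. Then $L\le t$, Lemma 2.2 applies, and $\delta\gtrsim_m(\epsilon\rho)^{1/2}\ell^{1/4}$.

Only the first sample is used here. So the unconditional statistical-query lower bound of [DKS17] also applies: distinguishing the two cases requires $2^{d^{\Omega(1)}}$ queries or tolerance $d^{-\Omega(m)}$.

**The strong adversary.** Take $L=c_m(\rho t^2/\epsilon)^{1/3}$. Let $h_-$ be the negative part of $h$, and set
$$\eta=\int h_-\lesssim_m\epsilon L^2/t^2,\qquad H=h_-/\eta,\qquad p=2\eta/\epsilon_1,\qquad R^2=1+4pt^2.$$
For small $c_m$ we have $L\le t$, $p\le1/4$ and $R\lesssim_mL$.

Choose $b$ and $s$ so that $pH+(1-p)\mathcal N(b,s^2)$ has mean zero and variance $R^2$. This is possible because $p\int x^2H+(1-p)b^2\le2pt^2$, and it gives $R^2/2\le s^2\le4R^2/3$. Let $A'$ be the law of this mixture divided by $R$. It matches two Gaussian moments and has finite $\chi^2$-divergence.

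Multiply the second sample by $R$ and call the resulting points *atoms*. Generate each input point as follows: with probability $\epsilon_1$ take a uniformly random atom, and otherwise take the next point of the first sample. Call the resulting law $T$. In the null case, $T\ge(1-\epsilon_1)\mathcal N(0,I)$.

In the planted case, call an atom *special* if its $v$-coordinate was drawn from $H$. With probability $1-o(1)$, the following three statements hold:

- At least a $p/2$ fraction of the atoms are special.
- Their $v$-coordinates are $o(1)$-close to $H$ in $W_1$.
- Their components in $v^\perp$ have second moment matrix $O(R^2)I$, since $pN/d\to\infty$.

Split the measure $(1-\epsilon_1)\mathcal N(\delta v,I)$ into two parts, both standard Gaussian on $v^\perp$. Along $v$, their marginals are $(1-\epsilon_1)\mathcal N(\delta,1)-h_-$ and $h_-$.

Leave the first part in place. It is dominated by $P_v^A$. Move the second part, which has mass $\eta$, onto the uniform distribution over special atoms, coupling the $v$-coordinates optimally. Those atoms have total mass at least $\epsilon_1p/2=\eta$ under $T$. After normalizing, we obtain a law $\tilde P$ with
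$$T\ge(1-\epsilon_1)^2\tilde P\ge(1-\epsilon/2)\tilde P.$$

In every unit direction, a moved point travels $O(R)$ on average. The strong cost is therefore
$$O(\eta R)\lesssim_m\epsilon L^3/t^2,$$
which is at most $\rho/100$ for small $c_m$. Also $\mathbf E\|z\|^2=O(d)$. Lemma 2.2 applies, and $\delta\gtrsim_m(\epsilon^2\rho\ell)^{1/3}$. ∎
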